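\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\dv}{\operatorname{div}}

\title[Exclusion processes without moment conditions]{Exclusion processes among random conductances without moment conditions: hydrodynamic limit and a criterion for local equilibrium}
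\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the symmetric exclusion process on the infinite clusters of a stationary ergodic conductance field on $\bbZ^d$, with bonds of arbitrary length. No moment of the conductances or of their inverses is assumed. The diffusion matrix is defined by the usual variational formula, except that the infimum runs over all measurable functions of the environment. We show that finiteness of this matrix alone gives the quenched hydrodynamic limit in path space. If there are several infinite clusters, each evolves with its own matrix. Our main result is a characterization: for almost all environments the process reaches local equilibrium, governed by a nondegenerate heat equation, if and only if the infinite cluster is unique and the matrix is finite and positive definite.

\medskip
\noindent\emph{Key words}: random conductance model, exclusion process, homogenization, hydrodynamic limit, local equilibrium.

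\smallskip
\noindent\emph{AMS subject classification}: 60K35, 60K37, 35B27.
\end{abstract}

\maketitle

\section{Introduction}

Let $\om(x,y)=\om(y,x)\geq0$ be a stationary ergodic field of conductances on $\bbZ^d$, $d\geq1$, and let $\cC$ be the union of the infinite clusters formed by the bonds of positive conductance. The exclusion process on $\cC$ has formal generator
$$
\mathbb L f(\eta)=\sum_{\{x,y\}\subset\cC}\om(x,y)\bigl(f(\eta^{x,y})-f(\eta)\bigr),\qquad \eta\in\{0,1\}^{\cC},
$$
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We ask for which laws of $\om$ this process follows a heat equation on the diffusive scale, for almost every $\om$.

\smallskip

Nagy \cite{N} and Faggionato \cite{F0} reduced the hydrodynamic limit to a statement about a single random walk. In \cite{F1}, Faggionato proved the limit for nearest--neighbor fields under three hypotheses: bounded conductances, a unique infinite cluster, and a positive definite diffusion matrix. The most general result known to us is in her later work \cite{F2,F3,F4}. It covers point processes, long jumps and degenerate matrices, and gives convergence in path space. On $\bbZ^d$ it requires irreducibility and the moment condition
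\begin{equation}\label{moment}
E\sum_z\om(0,z)|z|^2<\infty .
\end{equation}
For i.i.d.\ supercritical nearest--neighbor conductances, Chiarini, Floreani and Sau \cite{CFS} dispensed with \eqref{moment} by using the quenched invariance principle of \cite{ABDH}. For general ergodic fields some condition is needed. Without \eqref{moment} the walk can explode \cite[Remark 6.6]{BD}, and the annealed invariance principle can hold while the quenched one fails \cite{BBT}. We also mention the compactness results of \cite{FHS}, which assume negative moments, and, in the continuum, homogenization under coarse--grained ellipticity \cite{La}. All these conditions are sufficient ones.

\smallskip

Here we find a condition that is also necessary. Let $\cD$ be given by the variational formula of \cite{F1}, with the infimum extended from bounded to measurable functions. It can be finite when \eqref{moment} fails. We prove the following.
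\begin{itemize}
\item If $\cD$ is finite, the quenched hydrodynamic limit holds (Theorem \ref{hydro}). Neither moments nor uniqueness of the infinite cluster are needed.
\item Quenched local equilibrium with a nondegenerate heat equation holds \emph{if and only if} the infinite cluster is unique and $\cD$ is finite and positive definite (Theorem \ref{main}).
\end{itemize}
Thus the first hypothesis of \cite{F1} can be replaced by finiteness of $\cD$, and the three resulting hypotheses characterize local equilibrium. To our knowledge, local equilibrium under these hypotheses is new even for bounded conductances. We work on $\bbZ^d$ and do not treat point processes.

\smallskip

Finiteness of $\cD$ means that the sites can be displaced, in a stationary but possibly non--integrable way, so that the embedded graph has finite energy per site. We compose test functions with this embedding, as is done with harmonic coordinates \cite{Ko,DFGW}. Finite energy of an embedding is also the main hypothesis of the planar invariance principle of \cite{GMS}. Local equilibrium comes from a compactness theorem, whose proof adapts Allard's strong constancy lemma \cite{A} (see also \cite{DR}). For the converse we build an embedding of finite energy out of the resolvent of the walk, by means of a two--point inequality in the style of Haj\l asz \cite{H} and of Lipschitz truncation \cite{AF}.

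\smallskip

Section \ref{results} describes the models and states the results. Section \ref{particles} deduces the statements on the exclusion process from two theorems on the random walk. After the preparations of Sections \ref{forms} and \ref{averages}, these two theorems are proved in Sections \ref{sechom} and \ref{seccomp}. Section \ref{converse} proves necessity. The Appendix contains the proofs for the examples.

\section{Models and results}\label{results}

We write $|\cdot|$ for the sup norm, $\La_r=[-r,r]^d$, and $e_1,\dots,e_d$ for the canonical basis. The parameter $\e$ tends to $0$ along an arbitrary sequence. Exceptional sets of environments never depend on this sequence.

\subsection{The environment}
Let $\Om$ be the set of symmetric functions $\om:\bbZ^d\times\bbZ^d\to[0,\infty)$ with $\om(x,x)=0$ and $\sum_y\om(x,y)<\infty$ for all $x$. Let $\bbQ$ be a probability measure on $\Om$, stationary and ergodic for the shifts $\tau_z\om(x,y)=\om(x+z,y+z)$. Put $\Om_0=\{0\in\cC\}$. Our only standing assumption is $m:=\bbQ(\Om_0)>0$. We write $\bbQ_0=\bbQ(\cdot\,|\,\Om_0)$, and $E$, $E_0$ for the expectations under $\bbQ$, $\bbQ_0$.

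Let $\cI$ be the $\sigma$--algebra of Borel sets $A\subset\Om_0$ such that $\om\in A$ and $\om(0,z)>0$ imply $\tau_z\om\in A$. For $\psi:\Om\to\bbR$ put $\nabla\psi(\om,z)=\psi(\tau_z\om)-\psi(\om)$. For $a\in\bbR^d$ define
\begin{equation}\label{var}
q(a)=\operatorname*{ess\,inf}_{\psi}\ \frac12\,E_0\Bigl[\sum_z\om(0,z)\bigl(a\cdot z+\nabla\psi(\om,z)\bigr)^2\,\Big|\,\cI\Bigr]\in[0,\infty],
\end{equation}
where $\psi$ ranges over \emph{all} real Borel functions. We consider three conditions.
\begin{itemize}
\item[(U)] Almost surely there is exactly one infinite cluster.
\item[(F)] Almost surely $q(e_j)<\infty$ for $j=1,\dots,d$.
\end{itemize}
Under (F) we have $q(a)=a\cdot\cD a$ for an $\cI$--measurable symmetric matrix $\cD(\om)$, see Lemma \ref{theta}. The third condition is:
\begin{itemize}
\item[(P)] $\cD$ is positive definite.
\end{itemize}
Under (U), ergodicity makes $\cI$ trivial. Then \eqref{var} is an ordinary infimum of expectations and $\cD$ is deterministic. In general $\cD_x:=\cD(\tau_x\om)$ is constant on each cluster. For $K\in\bbN$ we put $\cC_K=\{x\in\cC:\operatorname{tr}\cD_x\leq K\}$. This is a union of clusters, and its density tends to $m$ as $K\to\infty$.

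\begin{Le}\label{examples}
(i) If \eqref{moment} holds, then (F) holds and $\psi$ can be taken bounded in \eqref{var}. In particular, $\cD$ is the matrix of \cite{F1,F2} under the hypotheses of those papers.

(ii) Let $\om$ be nearest--neighbor. Suppose that, for some $c$, the diameter of the cluster of the origin formed by the bonds with $\om>c$ has a finite second moment. Then (F) holds. This is the case for every finitely dependent field, whatever its marginals.

(iii) If $E[1/\om(0,e_j)]<\infty$ for all $j$, then (U) holds, and (F) implies (P).
\end{Le}

\subsection{The exclusion process}
Attach to each bond $\{x,y\}$ an independent Poisson clock of rate $\om(x,y)$. From $(x,t)$ follow a path backwards in time, crossing every incident bond whose clock rings. If the path reaches time $0$ at a site $y$ after finitely many jumps, set $\eta_x(t)=\eta_y(0)$. Otherwise set $\eta_x(t)=0$. This defines the process for every $\om\in\Om$. It is the increasing limit of the processes in $\La_n$ with empty exterior. We shall see that under (F) the second case has probability zero. We write $\bbP_{\om,\mu}$ and $\bbE_{\om,\mu}$ when the initial law is $\mu$.

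For a symmetric matrix $A\geq0$ let $S^A_t=e^{t\nabla\cdot(A\nabla)}$. Probability measures $\mu_\e$ on $\{0,1\}^\cC$ are \emph{associated} to a Borel profile $\rho_0:\bbR^d\to[0,m]$ if $\e^d\sum_{x\in\cC}\varphi(\e x)\eta_x\to\int\varphi\rho_0$ in $\mu_\e$--probability for all $\varphi\in C_c(\bbR^d)$.

\begin{Def}
Let $A\geq0$ be deterministic and put $\rho(\cdot,t)=S^A_t\rho_0$. Each of the following properties is required for $\bbQ$--a.a.\ $\om$, for every $\rho_0$ and every associated sequence $\mu_\e$.

(HL)$_A$, \emph{the hydrodynamic limit}: for all $T,\delta>0$ and $\varphi\in C_c(\bbR^d)$,
$$
\lim_{\e\downarrow0}\bbP_{\om,\mu_\e}\Bigl(\sup_{t\leq T}\Bigl|\e^d\sum_{x\in\cC}\varphi(\e x)\eta_x(\e^{-2}t)-\int\varphi(\xi)\rho(\xi,t)\,d\xi\Bigr|>\delta\Bigr)=0 .
$$

(LE)$_A$, \emph{local equilibrium}, for $A$ positive definite: for all $t,R>0$ and all finite sets $B\subset\bbZ^d$ containing $0$,
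$$
\lim_{\e\downarrow0}\ \e^d\!\!\sum_{x:\ |\e x|\leq R,\ x+B\subset\cC}\Bigl|\bbE_{\om,\mu_\e}\Bigl[\prod_{z\in B}\eta_{x+z}(\e^{-2}t)\Bigr]-\Bigl(\frac{\rho(\e x,t)}m\Bigr)^{\#B}\Bigr|=0 .
$$
\end{Def}

Local equilibrium says that around most sites the law at time $\e^{-2}t$ is close to the Bernoulli product measure prescribed by the heat equation.

\begin{Th}\label{main}
The following are equivalent.
\begin{itemize}
\item[(a)] Conditions (U), (F) and (P) hold.
\item[(b)] Property (LE)$_A$ holds for some positive definite matrix $A$.
\end{itemize}
In this case $A=\cD$, and (HL)$_\cD$ holds too. To obtain (a) it suffices to know (b) for $B=\{0\}$ and deterministic initial configurations.
\end{Th}

For the hydrodynamic limit, (F) alone is enough.

\begin{Th}\label{hydro}
Assume (F). For $\bbQ$--a.a.\ $\om$, all $K\in\bbN$, $T,\delta>0$ and $\varphi\in C_c(\bbR^d)$,
$$
\lim_{\e\downarrow0}\sup_\mu\bbP_{\om,\mu}\Bigl(\sup_{t\leq T}\e^d\Bigl|\sum_{x\in\cC_K}\Bigl[\varphi(\e x)\eta_x(\e^{-2}t)-(S_t^{\cD_x}\varphi)(\e x)\,\eta_x(0)\Bigr]\Bigr|>\delta\Bigr)=0 .
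$$
If $\cD$ is deterministic, in particular under (U), then (HL)$_\cD$ holds.
\end{Th}

The matrix can indeed be random. Take $d=2$ and $\om(x,x+e_1)=c_{x_2}$ with $(c_k)$ i.i.d.\ and positive, all other conductances being zero. Then $\cD_x=\operatorname{diag}(c_{x_2},0)$, and the total density is a mixture of heat flows.

\begin{Cor}\label{cor}
Suppose that $E[1/\om(0,e_j)]<\infty$ for all $j$. Then (HL)$_A$ holds for some positive definite $A$ if and only if (F) holds.
\end{Cor}

One cannot put (HL)$_A$ in place of (LE)$_A$ in Theorem \ref{main}. The field with unit conductances on the bonds $\{x,x+2e_j\}$ satisfies (HL)$_{4I}$ but not (U). Nor does Theorem \ref{hydro} have a converse in full generality:

\begin{Ex}\label{hier}
Take the stationary random system of nested dyadic partitions of $\bbZ^d$, whose $k$--cubes have side $2^k$. For $x\neq y$ let $\om(x,y)$ be the sum of $k^{-1}2^{-(d+2)k}$ over all $k\geq1$ such that $x$ and $y$ lie in the same $k$--cube. Then (U) and (HL)$_0$ hold, but (F) fails.
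\end{Ex}

We do not decide whether (HL)$_A$ with $A$ positive definite forces (F) outside the setting of Corollary \ref{cor}.

\subsection{The random walk}
Let $X_t$ be the minimal Markov chain on $\cC$ with generator $\cL f(x)=\sum_y\om(x,y)(f(y)-f(x))$, killed if it explodes. We write $\bE_x$ for its expectation, $p_t(x,y)$ for its symmetric kernel, $P_t$ for its semigroup, and $P^\e_t=P_{\e^{-2}t}$. The backward paths above are copies of this chain, so
\begin{equation}\label{duality}
\bbE_{\om,\eta}[\eta_x(t)]=P_t\eta(x).
\end{equation}
Put $\varphi_\e(x)=\varphi(\e x)$ and $(f,g)_\e=\e^d\sum_{x\in\cC}f(x)g(x)$, and let $\|\cdot\|_{p,\e}$ be the corresponding $L^p$ norms. Put also
$$
\cE_\e(f,g)=\frac{\e^{d-2}}2\sum_{x,y\in\cC}\om(x,y)\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr),\qquad\cE_\e(f)=\cE_\e(f,f).
$$
The Dirichlet form of $P^\e_t$ is the closure of $\cE_\e$ on finitely supported functions \cite{KeL}.

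\begin{Th}\label{hom}
Assume (F). For $\bbQ$--a.a.\ $\om$ the walk does not explode and, for all $K\in\bbN$, $T>0$ and $\varphi\in C_c(\bbR^d)$,
$$
\lim_{\e\downarrow0}\ \sup_{t\leq T}\ \e^d\sum_{x\in\cC_K}\bigl|P^\e_t\varphi_\e(x)-(S_t^{\cD_x}\varphi)(\e x)\bigr|=0 .
$$
\end{Th}

For $x\in\bbZ^d$ let $\sigma(x)$ be the point of $\cC$ nearest to $x$, with ties broken lexicographically. For $u:\cC\to\bbR$ and $p\in\bbR^d$ put $\bar u(p)=u(\sigma(\lfloor p\rfloor))$.

\begin{Th}\label{comp}
Assume (U), (F) and (P). For $\bbQ$--a.a.\ $\om$ the following holds. If $\|u_\e\|_\infty+\cE_\e(u_\e)$ is bounded, then $\bar u_\e(\cdot/\e)$ has a subsequence converging in $L^1_{\rm loc}(\bbR^d)$.
\end{Th}

\section{Proof of Theorem \ref{hydro} and of the implication (a)$\Rightarrow$(b)}\label{particles}

In this section we take Theorems \ref{hom} and \ref{comp} for granted. We start with a remark that does not use them. Let $\cC'$ be $\cC$ or $\cC_K$, and suppose that for some nonzero $\varphi\geq0$ in $C_c(\bbR^d)$, almost surely,
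\begin{equation}\label{cons}
\lim_{\e\downarrow0}\e^d\sum_{x\in\cC'}\varphi(\e x)\bigl(1-P^\e_11(x)\bigr)=0 .
\end{equation}
Since $P_s1$ is nonincreasing in $s$, the ergodic theorem gives $E[1-P_s1(0);\,0\in\cC']=0$ for every $s$. So the walk does not explode in $\cC'$. Starting from $\eta\equiv1$, we see that each of (HL)$_A$ and (LE)$_A$ excludes explosion in $\cC$.

\subsection{Proof of Theorem \ref{hydro}}
The reduction to the walk follows the idea of \cite{N,F0}. Put $\pi_s(h)=(h,\eta(\e^{-2}s))_\e$ and $f=\varphi_\e\bbI_{\cC_K}$. We claim that
\begin{equation}\label{doob}
\bbE_{\om,\mu}\sup_{s\leq t}\bigl|\pi_s(P^\e_{t-s}f)-\pi_0(P^\e_tf)\bigr|^2\leq2\e^d\|f\|_{2,\e}^2 .
\end{equation}
Consider first the process in $\La_n$ with empty exterior, and the semigroup killed outside $\La_n$. Then $s\mapsto\pi_s(P^\e_{t-s}f)$ is a martingale. Its predictable quadratic variation is at most $\e^d\int_0^t\cE_\e(P^\e_sf)\,ds\leq\frac12\e^d\|f\|_{2,\e}^2$, and Doob's inequality gives \eqref{doob}. As $n\to\infty$ these martingales converge for each $s$, by monotone convergence applied to $f^\pm$. Fatou's lemma proves the claim.

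Fix $h>0$ and let $(j-1)h\leq s\leq jh$. Since $0\leq\eta\leq1$ and $P^\e_s$ contracts $L^1$,
$$
|\pi_s(f)-\pi_0(P^\e_sf)|\leq|\pi_s(P^\e_{jh-s}f)-\pi_0(P^\e_{jh}f)|+2\sup_{r\leq h}\|P^\e_rf-f\|_{1,\e}.
$$
By Theorem \ref{hom}, the last term vanishes when $\e\downarrow0$ and then $h\downarrow0$. The first term is controlled by \eqref{doob} for the finitely many relevant $j$. Theorem \ref{hom} also allows us to replace $P^\e_sf(x)$ by $(S_s^{\cD_x}\varphi)(\e x)\bbI_{\cC_K}(x)$, uniformly in $s\leq T$. This proves the first assertion.

If $\cD$ is deterministic, then $\cC_K=\cC$ for large $K$. The functions $S_t^\cD\varphi$, $t\leq T$, are equicontinuous and have uniform Gaussian decay. So for associated $\mu_\e$ we have $\pi_0((S^\cD_t\varphi)_\e)\to\int\varphi\,S_t^\cD\rho_0$ in probability, uniformly in $t\leq T$. This is (HL)$_\cD$. \qed

\subsection{Local equilibrium}
The implication (a)$\Rightarrow$(b), with $A=\cD$, follows from Theorems \ref{hydro} and \ref{comp} and the next proposition.

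\begin{Pro}\label{le}
Suppose that (HL)$_A$ holds with $A$ positive definite, and that the conclusion of Theorem \ref{comp} holds. Then (LE)$_A$ holds.
\end{Pro}

\begin{proof}
With $\mu_\e$--probability tending to one, the initial empirical measure is within distance $o(1)$ of $\rho_0\,d\xi$ in a metric for the vague topology. Choosing the worst such configuration, we may assume that the initial configurations $\eta^\e$ are deterministic.

\emph{One site.} We show that, whenever $t_\e\to t>0$, the functions $u_\e=P^\e_{t_\e}\eta^\e$ satisfy
\begin{equation}\label{one}
\lim_{\e\downarrow0}\e^d\sum_{x\in\cC,\ |\e x|\leq R}\bigl|u_\e(x)-\rho(\e x,t)/m\bigr|=0 .
\end{equation}
By (HL)$_A$, the particles starting in $\{|\e x|>R'\}$ contribute little when $R'$ is large. So we may assume that there are none. Then $\cE_\e(u_\e)\leq\|\eta^\e\|_{2,\e}^2/t_\e$ is bounded, and every subsequence has a further one along which $\bar u_\e(\cdot/\e)\to w$ in $L^1_{\rm loc}$. Since $\bbI_\cC(\lfloor\cdot/\e\rfloor)$ tends weakly to $m$, we get $(\varphi_\e,u_\e)_\e\to m\int\varphi w$. By \eqref{duality} and (HL)$_A$, $mw=\rho(\cdot,t)$. This function is continuous, and \eqref{one} follows.

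\emph{Several sites.} A finite symmetric exclusion process started from a deterministic configuration is negatively associated at all times \cite[Theorem 4.9 and Section 5]{BBL}. That is, increasing functions of disjoint sets of sites have nonpositive covariance. As there is no explosion, this passes to our process by suppressing the bonds not contained in $\La_n$ and letting $n\to\infty$.

Let $c_s(x,y)$ be the covariance of $\eta_x(s)$ and $\eta_y(s)$, and let $\rho_s=P_s\eta^\e$. Both $\prod_{i\leq k}\eta_{x_i}$ and $\sum_{i\leq k}\eta_{x_i}-\prod_{i\leq k}\eta_{x_i}$ are increasing. Induction on $k$ therefore gives Newman's inequality: for distinct sites,
$$
\Bigl|\bbE\prod_i\eta_{x_i}(s)-\prod_i\rho_s(x_i)\Bigr|\leq\sum_{i<j}|c_s(x_i,x_j)| .
$$
Put $T=\e^{-2}t$ and fix $z\neq0$. It remains to show that $|c_T(x,y)|$, $y=x+z$, vanishes on average over the $x$ with $|\e x|\leq R$ and $x,y\in\cC$.

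Fix $r>0$. Let $Y,Y'$ be the positions at time $T-r$ of the backward paths from $(x,T)$ and $(y,T)$. They are independent of $\eta(T-r)$. Hence, with $b=\rho(\e x,t)/m$,
\begin{equation}\label{cov}
|c_T(x,y)|\leq\bbE|c_{T-r}(Y,Y')|+2\bbE|\rho_{T-r}(Y)-b|+2\bbE|\rho_{T-r}(Y')-b| .
\end{equation}
The last two terms vanish on average. This follows from \eqref{one} at time $t-\e^2r$ and the symmetry of $p_r$, since by the ergodic theorem the probability of a displacement larger than $n$ in time $r$ is small on average for large $n$.

The set $\{Y,Y'\}$ is distributed as the exclusion process started from $\{x,y\}$. So it equals $\{u,v\}$ with probability at most $h(u)h(v)$, where $h=p_r(x,\cdot)+p_r(y,\cdot)$. The variance of $\sum_uh(u)\eta_u(T-r)$ is nonnegative and the covariances are nonpositive. Therefore
$$
\bbE|c_{T-r}(Y,Y')|\leq\frac12\sum_{u\neq v}h(u)h(v)|c_{T-r}(u,v)|\leq\frac18\sum_uh(u)^2\leq p_{2r}(x,x)+p_{2r}(y,y).
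$$
The clusters in $\cC$ are infinite, so no nonzero $\ell^2$ function has zero energy. By the spectral theorem, $p_{2r}(x,x)\to0$ as $r\to\infty$. We average \eqref{cov}, let $\e\downarrow0$, and then let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If (F) holds, apply Lemma \ref{examples}(iii) and Theorem \ref{hydro}. For the converse, Schwarz's inequality gives
$$
\e^{d-1}\sum_{|\e x|\leq R}|u(x+e_j)-u(x)|\leq\Bigl(\e^d\sum_{|\e x|\leq R}\frac1{\om(x,x+e_j)}\Bigr)^{1/2}\cE_\e(u)^{1/2}.
$$
So the conclusion of Theorem \ref{comp} holds, by compactness in $BV_{\rm loc}$. Proposition \ref{le} and the implication (b)$\Rightarrow$(a), proved in Section \ref{converse}, give (F).
\end{proof}

\section{Square integrable forms}\label{forms}

Assume (F). Trial functions in \eqref{var} can be pasted along the sets of a countable partition in $\cI$. Hence for each $j$ there is a function $\psi^0_j$ for which the conditional energy in \eqref{var}, with $a=e_j$, is at most $q(e_j)+1$.

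Fix $K$ and let $\Om_K=\{\sum_jq(e_j)\leq K\}\in\cI$. Define a measure $M$ on $\Om\times\bbZ^d$ by
\begin{equation}\label{M}
\int v\,dM=\frac12E\Bigl[\bbI_{\Om_K}\sum_z\om(0,z)v(\om,z)\Bigr].
\end{equation}
It is invariant under $(\om,z)\mapsto(\tau_z\om,-z)$. For $v,v'\in L^2(M)$ put $\langle v,v'\rangle=\frac12E_0[\sum_z\om(0,z)vv'\,|\,\cI]$ on $\Om_K$. Let $L^2_{\rm pot}$ be the closure of the set of those gradients $\nabla f$, $f$ Borel, that belong to $L^2(M)$. We call $\psi:\Om\to\bbR^d$ \emph{admissible} if the components of $w(\om,z)=z+\nabla\psi(\om,z)$ are in $L^2(M)$. For example, $\psi^0$ is admissible.

\begin{Le}\label{theta}
There is $\theta\in L^2(M)^d$ with the following properties.
\begin{itemize}
\item[(i)] $\theta(\tau_z\om,-z)=-\theta(\om,z)$ $M$--a.e., and $\sum_z\om(0,z)\theta(\om,z)=0$ a.s.\ on $\Om_K$, the sum converging absolutely.
\item[(ii)] For each $\delta>0$ some admissible $\psi$ has $\|w-\theta\|_{L^2(M)}\leq\delta$.
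\item[(iii)] On $\Om_K$ we have $q(a)=a\cdot\cD a$, where $\cD_{ij}=\langle\theta_i,\theta_j\rangle=\langle\theta_i,w_j\rangle$ for every admissible $\psi$.
\end{itemize}
\end{Le}

\begin{proof}
Let $\theta_j$ be the projection of $z_j+\nabla\psi^0_j$ on the orthogonal complement of $L^2_{\rm pot}$. Then (ii) is clear, and it implies the antisymmetry in (i). Absolute convergence follows from Schwarz's inequality. Let $f$ be the indicator of a subset of $\Om_K$ on which $\sum_z\om(0,z)$ is bounded. Then $\nabla f\in L^2(M)$, and
$$0=\int\theta\,\nabla f\,dM=-E\Bigl[f\sum_z\om(0,z)\theta(\om,z)\Bigr].$$
This proves (i).

For $A\in\cI$ we have $\nabla(\bbI_Af)=\bbI_A\nabla f$ $M$--a.e. So $L^2_{\rm pot}$ is stable under multiplication by $\bbI_A$, and $\langle\theta_i,v\rangle=0$ for all $v\in L^2_{\rm pot}$. In particular $\langle\theta_i,w_j\rangle=\langle\theta_i,\theta_j\rangle$. Given a trial function $f$, let $A\in\cI$ be the part of $\Om_K$ where its conditional energy is at most $n$. Then $\bbI_A(a\cdot z+\nabla f-a\cdot\theta)\in L^2_{\rm pot}$, so on $A$ this energy is at least $\langle a\cdot\theta,a\cdot\theta\rangle$. Letting $n\to\infty$ gives $q(a)\geq a\cdot\cD a$. The reverse inequality follows from (ii).
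\end{proof}

For admissible $\psi$ we shall write
\begin{gather*}
\Psi_x=x+\psi(\tau_x\om),\qquad w_{xy}=\Psi_y-\Psi_x,\qquad\theta_{xy}=\theta(\tau_x\om,y-x),\\
b_{ij}(\om)=\frac12\sum_z\om(0,z)\theta_i(\om,z)w_j(\om,z).
\end{gather*}
Thus $b$ is integrable on $\Om_K$, and $E_0[b\,|\,\cI]=\cD$ there.

\section{Ergodic averages}\label{averages}

The first lemma requires no integrability of the displacement $p$.

\begin{Le}\label{erg}
Let $\nu_\om$ be a measure on $\bbR^d$ depending measurably on $\om$, with $c=E[\nu_\om(\bbR^d)]<\infty$. Almost surely the measure $N_\om=\sum_x\nu_{\tau_x\om}(\cdot-x)$ is locally finite and, for all $\varphi\in C_c(\bbR^d)$,
\begin{align}
&\lim_{\e\downarrow0}\e^d\sum_x\int\varphi(\e x+\e p)\,\nu_{\tau_x\om}(dp)=c\int\varphi,\label{erg1}\\
&\lim_{\e\downarrow0}\e^d\sum_x\int|\varphi(\e x+\e p)-\varphi(\e x)|\,\nu_{\tau_x\om}(dp)=0.\label{erg2}
\end{align}
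\end{Le}

\begin{proof}
For $\nu_\om=f(\om)\delta_0$, \eqref{erg1} is the multiparameter ergodic theorem. In general put $f(\om)=N_\om([0,1)^d)$. Then $Ef=c$ and $N_\om(x+[0,1)^d)=f(\tau_x\om)$. So \eqref{erg1} follows from the special case and the uniform continuity of $\varphi$.

In \eqref{erg2}, the region $|p|\leq n$ gives a vanishing contribution, by uniform continuity. By \eqref{erg1}, the rest has upper limit at most $2E[\nu_\om(|p|>n)]\int|\varphi|$. Let $n\to\infty$.
\end{proof}

Let $\mathcal U_\e$ be the set of $u:\cC\to\bbR$ with $\|u\|_\infty\leq1$ and $\cE_\e(u)\leq1$.

\begin{Le}\label{local}
(i) Let $F(\om,y,z)\geq0$ vanish unless $y$ and $z$ lie in the same infinite cluster, and let $E\sum_{y,z}F<\infty$. Almost surely, for every $R$,
$$
\lim_{\e\downarrow0}\ \sup_{u\in\mathcal U_\e}\ \e^d\sum_{|\e x|\leq R}\sum_{y,z}F(\tau_x\om,y,z)\,|u(x+y)-u(x+z)|=0 .
$$
(ii) Let $f\in L^1(\bbQ_0)$ with $E_0[f\,|\,\cI]=0$. Almost surely, for every $\varphi\in C_c(\bbR^d)$,
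$$
\lim_{\e\downarrow0}\ \sup_{u\in\mathcal U_\e}\Bigl|\e^d\sum_{x\in\cC}\varphi(\e x)f(\tau_x\om)u(x)\Bigr|=0 .
$$
\end{Le}

\begin{proof}
(i) Let $F_n$ equal $F$ when $F\leq n$ and $y,z$ are joined inside $\La_n$ by bonds of conductance at least $1/n$. Let $F_n=0$ otherwise. By Schwarz's inequality, $F_n$ contributes at most $C_{n,R}\,\e\,\cE_\e(u)^{1/2}$. By the ergodic theorem, $F-F_n$ contributes in the limit at most $C_RE\sum(F-F_n)$. This tends to $0$ as $n\to\infty$.

(ii) Consider the functions $g-g\circ\tau_{-z}$, with $g$ bounded and supported in $\Om_0\cap\{\om(0,z)>0\}$. A bounded function $h$ orthogonal to all of them satisfies $h(\tau_z\om)=h(\om)$ a.s.\ on $\Om_0\cap\{\om(0,z)>0\}$. So it agrees a.s.\ with an $\cI$--measurable function. By the Hahn--Banach theorem, $f$ lies in the closed span of these functions in $L^1(\bbQ_0)$. By the ergodic theorem it suffices to treat $f=g-g\circ\tau_{-z}$. The sum then equals
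$$\e^d\sum_xg(\tau_x\om)\bigl[(\varphi_\e u)(x)-(\varphi_\e u)(x+z)\bigr],$$
which vanishes by (i) and the uniform continuity of $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{hom}}\label{sechom}

Fix $K$. Clusters do not communicate, so in this section all functions and sums are restricted to $\cC_K$. For $\lambda>0$ let $R_\lambda=\int_0^\infty e^{-\lambda t}P^\e_t\,dt$. For smooth $\varphi$ put
$$
\cA_\e\varphi(x)=\sum_{i,j}(\cD_x)_{ij}\,\partial^2_{ij}\varphi(\e x),\qquad r_\e(\varphi)=R_\lambda(\lambda\varphi_\e-\cA_\e\varphi)-\varphi_\e .
$$

\begin{Le}\label{res}
Almost surely, $\|r_\e(\varphi)\|_{2,\e}\to0$ for all $\lambda>0$ and $\varphi\in C_c^\infty(\bbR^d)$.
\end{Le}

\begin{proof}
Fix a rational $\delta>0$, take $\psi$ from Lemma \ref{theta}(ii), and put $v(x)=\varphi(\e\Psi_x)$. Apply Lemma \ref{erg} to $\nu_\om=\bbI_{\Om_K}\delta_{\psi(\om)}$. It shows that $v$ has finite support and that $\|v-\varphi_\e\|_{1,\e}\to0$. As $v$ is bounded, also $\|v-\varphi_\e\|_{2,\e}\to0$.

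The function $g=v-R_\lambda(\lambda\varphi_\e-\cA_\e\varphi)$ is in the form domain and is bounded uniformly in $\e$. The resolvent equation gives
\begin{equation}\label{energy}
\lambda\|g\|_{2,\e}^2+\cE_\e(g)=\lambda(v-\varphi_\e,g)_\e+\cE_\e(v,g)+(\cA_\e\varphi,g)_\e .
\end{equation}
The first term on the right is $o(1)$. For the second, write $v(y)-v(x)=\e\,a_{xy}\cdot w_{xy}$, where
\begin{align*}
a_{xy}&=\int_0^1\nabla\varphi(\e\Psi_x+\e sw_{xy})\,ds=\nabla\varphi(\e\Psi_x)+\e H_{xy}w_{xy},\\
H_{xy}&=\int_0^1(1-s)\nabla^2\varphi(\e\Psi_x+\e sw_{xy})\,ds .
\end{align*}
Note that $a_{xy}=a_{yx}$. We split $w=(w-\theta)+\theta$ in $a_{xy}\cdot w_{xy}$.

By Schwarz's inequality, the contribution of $w-\theta$ to $\cE_\e(v,g)$ is at most
$$
C\,\cE_\e(g)^{1/2}\Bigl(\e^d\sum_{x,y}\om(x,y)|w_{xy}-\theta_{xy}|^2\int_0^1|\nabla\varphi(\e\Psi_x+\e sw_{xy})|^2ds\Bigr)^{1/2}.
$$
We apply \eqref{erg1} to
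$$\nu_\om=\bbI_{\Om_K}\sum_z\om(0,z)|w-\theta|^2(\om,z)\int_0^1\delta_{\psi(\om)+sw(\om,z)}\,ds.$$
It bounds this contribution by $(C\delta+o(1))\cE_\e(g)^{1/2}$, with $C=C(\varphi,d)$.

We turn to $\theta$. The series $\sum_{x,y}\om(x,y)|a_{xy}\cdot\theta_{xy}|$ converges. Indeed, $\nabla\varphi(\e\Psi_x)$ vanishes for all but finitely many $x$. The terms with $H_{xy}$ are covered by Lemma \ref{erg}, with the weight $|\theta||w|$ in place of $|w-\theta|^2$. By Lemma \ref{theta}(i), the contribution of $\theta$ is therefore
$$
-\e^{d-1}\sum_xg(x)\sum_y\om(x,y)\,a_{xy}\cdot\theta_{xy}=-\e^d\sum_xg(x)\sum_y\om(x,y)\,\theta_{xy}\cdot H_{xy}w_{xy}.
$$
By \eqref{erg2}, for the same measure, replacing $H_{xy}$ by $\frac12\nabla^2\varphi(\e x)$ costs $o(1)$. This leaves $-\e^d\sum_xg(x)\sum_{i,j}b_{ij}(\tau_x\om)\partial^2_{ij}\varphi(\e x)$. By Lemma \ref{local}(ii) with $f=\bbI_{\Om_K}(b-\cD)_{ij}$, this differs from $-(\cA_\e\varphi,g)_\e$ by $o(1)(1+\cE_\e(g)^{1/2})$.

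So the right side of \eqref{energy} is at most $(C\delta+o(1))\cE_\e(g)^{1/2}+o(1)$. Hence $\limsup\lambda\|g\|_{2,\e}^2\leq C\delta^2$. Since $r_\e(\varphi)=v-\varphi_\e-g$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

We pass to semigroups by the Trotter--Kato argument. Let $0\leq\varphi\in C_c^\infty(\bbR^d)$, and put
$$\phi_s(x)=(S_s^{\cD_x}\varphi)(\e x),\qquad r_s=R_\lambda(\lambda\phi_s-\partial_s\phi_s)-\phi_s.$$
The map $(s,A)\mapsto S_s^A\varphi$ is continuous on the compact set $\{s\leq T,\ A\geq0,\ \operatorname{tr}A\leq K\}$ for the norm
$$\|f\|_*=\sup_\xi(1+|\xi|)^{d+1}\bigl(|f(\xi)|+|\nabla^2f(\xi)|\bigr).$$
Given $\delta>0$, its range is covered by finitely many balls of radius $\delta$ with centers $\varphi_1,\dots,\varphi_n\in C_c^\infty(\bbR^d)$. The resolvent acts separately on each cluster, and $\cD_x$ is constant on it. Therefore $\|r_s\|_{2,\e}\leq\sum_i\|r_\e(\varphi_i)\|_{2,\e}+C\delta$. By Lemma \ref{res}, $\sup_{s\leq T}\|r_s\|_{2,\e}\to0$.

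Now
$$
\frac d{ds}P^\e_{t-s}R_\lambda\phi_s=-P^\e_{t-s}r_s,\qquad\lambda R_\lambda\phi_s-\phi_s=r_s+R_\lambda\partial_s\phi_s .
$$
The first identity gives $\|\lambda R_\lambda\phi_t-P^\e_t\lambda R_\lambda\phi_0\|_{2,\e}\to0$, uniformly in $t\leq T$. The second gives $\|\lambda R_\lambda\phi_s-\phi_s\|_{2,\e}\leq o(1)+C/\lambda$, with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ after $\e\downarrow0$, we obtain
\begin{equation}\label{L2}
\lim_{\e\downarrow0}\sup_{t\leq T}\|P^\e_t\phi_0-\phi_t\|_{2,\e}=0 .
\end{equation}

The passage to $L^1$ is by comparison of masses, as in \cite{F1,CFS}. Cut the set of matrices into finitely many small pieces and apply the ergodic theorem to each. This gives $\|\phi_t\|_{1,\e}\to\bbQ(\Om_K)\int\varphi$, uniformly in $t\leq T$. Moreover
$$
\|P^\e_t\phi_0-\phi_t\|_{1,\e}\leq2\|(\phi_t-P^\e_t\phi_0)^+\|_{1,\e}+\|\phi_0\|_{1,\e}-\|\phi_t\|_{1,\e}.
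$$
The first term on the right vanishes uniformly in $t\leq T$. We use \eqref{L2} on $\{|\e x|\leq R\}$, and outside this set we bound the summand by $\phi_t$. This proves the convergence in Theorem \ref{hom} for smooth $\varphi\geq0$. The general case follows by linearity and uniform approximation within a fixed compact set.

Finally, $(\phi_0,1-P^\e_11)_\e=\|\phi_0\|_{1,\e}-\|P^\e_1\phi_0\|_{1,\e}\to0$. This is \eqref{cons} for $\cC_K$, so there is no explosion. \qed

\section{Proof of Theorem \ref{comp}}\label{seccomp}

Here $\cD$ is deterministic and we take $\Om_K=\Om_0$. Fix an admissible $\psi$. After dividing by a constant we may assume that $u=u_\e\in\mathcal U_\e$.

\emph{Step 1: a divergence identity.} Define matrix--valued measures on $\bbR^d$ by
$$
N_x=\frac12\sum_y\om(x,y)\,\theta_{xy}\otimes w_{xy}\int_0^1\delta_{\Psi_x+sw_{xy}}\,ds,\quad N=\sum_{x\in\cC}N_x,\quad N^u=\sum_{x\in\cC}u(x)N_x .
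$$
The stationary measure $\sum_x|N_x|$ has finite intensity, and $N$ has intensity $m\cD$. For $\varphi\in C_c^\infty(\bbR^d)$,
$$
\int N^u(dp)\,\nabla\varphi(p)=\frac12\sum_{x,y}u(x)\,\om(x,y)\,\theta_{xy}\bigl(\varphi(\Psi_y)-\varphi(\Psi_x)\bigr).
$$
Only finitely many of the points $\Psi_x$ lie in the support of $\varphi$, so we may rearrange this sum. Lemma \ref{theta}(i) gives, in the sense of distributions,
$$
\dv N^u=F^u:=\frac12\sum_{x\in\cC}\delta_{\Psi_x}\sum_y\om(x,y)\,\theta_{xy}\bigl(u(y)-u(x)\bigr).
$$
By Schwarz's inequality and \eqref{erg1}, $|F^u|(\La_{R/\e})\leq C_R\,\e^{1-d}$ for small $\e$.

\emph{Step 2: averaging the coefficients.} Let $j_r=r^{-d}j(\cdot/r)$, $r\in\bbN$, where $j$ is a smooth probability density with compact support. Put $B=j_r*N^u-m\cD\,\bar u$. Then
\begin{equation}\label{grad}
m\cD\,\nabla\bar u=j_r*F^u-\dv B,
\end{equation}
and
$$
|B(p)|\leq|j_r*N(p)-m\cD|+\sum_{x\in\cC}(j_r*|N_x|)(p)\,\bigl|u(x)-u(\sigma(\lfloor p\rfloor))\bigr| .
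$$
We integrate over the unit cells of the lattice. By (U), the second term is of the form treated in Lemma \ref{local}(i), with
$$F(\om,y,z)=\bbI_{\{y\in\cC,\ z=\sigma(0)\}}\int_{[0,1)^d}j_r*|N_y|\,dp.$$
The ergodic theorem applies to the first term. We obtain
$$
\limsup_{\e\downarrow0}\ \e^d\int_{\La_{R/\e}}|B|\,dp\leq C_R\,\delta_r,\qquad\delta_r:=E\int_{[0,1)^d}|j_r*N-m\cD|\,dp .
$$
By the mean ergodic theorem, $\delta_r\to0$ as $r\to\infty$.

\emph{Step 3: a singular integral estimate.} Fix $\zeta\in C_c^\infty(\bbR^d)$ and put $W=\zeta\,\bar u(\cdot/\e)$. We rescale \eqref{grad}, multiply by $\zeta$, and invert $\cD$ using (P). This gives
$$
\nabla W=F'+\dv B',\qquad\limsup_{\e\downarrow0}\|F'\|_{L^1}\leq C,\qquad\limsup_{\e\downarrow0}\|B'\|_{L^1}\leq C\delta_r .
$$
Here $F'$ and $B'$ are bounded functions with compact support, and $C$ does not depend on $r$.

Let $G$ be the kernel of $(1-\Delta)^{-1}$. Then $W=W_1+W_2$, where
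$$
W_1=G*W-\sum_i\partial_iG*F'_i,\qquad W_2=-\sum_{i,k}\partial^2_{ik}(1-\Delta)^{-1}B'_{ik}.
$$
Both $G$ and $\nabla G$ are integrable. So $\|W_1(\cdot+h)-W_1\|_{L^1}\leq\kappa(|h|)$ for small $\e$, where $\kappa$ is an increasing function with $\kappa(0+)=0$ that does not depend on $r$ or $\e$. The operators $\partial^2_{ik}(1-\Delta)^{-1}$ are of weak type $(1,1)$ by the Mikhlin--H\"ormander theorem \cite[Theorem 6.2.7]{G}. Thus $\{|W_2|>s\}$ has measure at most $C\|B'\|_{L^1}/s$.

Since $W$ is uniformly bounded and has its support in a fixed compact set, for $|h|\leq1$ and $s>0$ we get
$$
\|W(\cdot+h)-W\|_{L^1}\leq\kappa(|h|)+Cs+C\|B'\|_{L^1}/s .
$$
Let $\e\downarrow0$, then $r\to\infty$, then $s\downarrow0$. We find
$$\limsup_{\e\downarrow0}\sup_{|h|\leq h_0}\|W(\cdot+h)-W\|_{L^1}\leq\kappa(h_0).$$
The Kolmogorov--Riesz criterion and a diagonal argument finish the proof. \qed

\section{Proof of the implication (b)$\Rightarrow$(a)}\label{converse}

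Assume (LE)$_A$ for $B=\{0\}$ and deterministic configurations. As noted after \eqref{cons}, the walk does not explode. We shall use that any sequence of configurations has a subsequence associated to some profile. This follows from vague compactness, since $\cC$ has density $m$.

\subsection{Uniqueness of the cluster}
Suppose that, for some $z$, the sites $0$ and $z$ lie in different infinite clusters with positive probability. By the ergodic theorem there are at least $c\,\e^{-d}$ pairs $(x,x+z)$ of this kind with $|\e x|\leq1$. Selecting each cluster with probability $1/2$, we find a union of clusters $S_\e$ that separates at least half of these pairs. Along a subsequence $\bbI_{S_\e}$ is associated to a profile, and $P_t\bbI_{S_\e}=\bbI_{S_\e}$. By (LE)$_A$, $\bbI_{S_\e}(x)$ is close on average to the continuous function $\rho(\e x,1)/m$. So only $o(\e^{-d})$ pairs are separated, a contradiction. This proves (U).

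\subsection{A two--point inequality}
Since $A$ is positive definite, there is $t_0\in\bbN$ such that $|S^A_{t_0}f(\xi)-S^A_{t_0}f(0)|\leq1/10$ for all $|\xi|\leq1$ and all $0\leq f\leq1$. Put $\alpha=2^{-d-3}m$ and $V(x,\ell)=\cC\cap(x+\La_\ell)$. Call $\ell\in\bbN$ \emph{good at $x$} if:
\begin{itemize}
\item $\#V(x,\ell)\geq m\ell^d$;
\item for each $S\subset\cC$ there is $p\in[0,1]$ such that $|P_{t_0\ell^2}\bbI_S(y)-p|\leq1/5$ for all but at most $\alpha\ell^d$ sites $y\in V(x,\ell)$.
\end{itemize}
It is enough to test finite sets $S$, so this is a Borel condition.

Almost surely all large $\ell$ are good at $0$. The first requirement follows from the ergodic theorem. If the second failed infinitely often, we could extract a sequence of offending sets associated to a profile, with $\e=1/\ell$. This would contradict (LE)$_A$, with $p=\rho(0,t_0)/m$.

By (U) we can now fix $r,n\in\bbN$ such that the following event $G\subset\Om_0$ has positive probability: all $\ell\geq r$ are good at $0$, and every site of $V(0,r)$ is joined to $0$ inside $\La_n$ by bonds of conductance at least $1/n$. We write $G(\om)=\{x:\tau_x\om\in G\}$, and likewise for other events. We also put $\Gamma u(x)=\sum_y\om(x,y)|u(y)-u(x)|^2$.

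\begin{Le}\label{twopoint}
Let $u:\cC\to\mathbb C$ and $g:\cC\to[0,\infty)$ satisfy
$$
\Gamma u(y)\leq g(y)^2,\qquad\bE_y|u(X_t)-u(y)|\leq\sqrt t\,g(y)\qquad(y\in\cC,\ t\in\bbN).
$$
Put $g^*(x)=\sup_{\ell\in\bbN}\ell^{-d}\sum_{y\in V(x,\ell)}g(y)$. Then, with a deterministic constant $C$,
$$
|u(x)-u(x')|\leq C|x-x'|\bigl(g^*(x)+g^*(x')\bigr)\qquad\text{for all }x,x'\in G(\om).
$$
\end{Le}

\begin{proof}
We may assume that $u$ is real. Let $\ell$ be good at $x$, and put $t=t_0\ell^2$ and $a(y)=10\sqrt t\,g(y)$. Given $c\in\bbR$, let $S=\{u>c\}$. By Markov's inequality, $P_t\bbI_S\geq9/10$ on $\{u-a>c\}$, and $P_t\bbI_S\leq1/10$ on $\{u+a\leq c\}$. So one of these two sets has at most $\alpha\ell^d$ sites in $V(x,\ell)$.

Let $c(x,\ell)$ be the least $c$ for which the first set has this property. For every smaller $c$ the second set has it. Therefore
\begin{equation}\label{conc}
|u(y)-c(x,\ell)|\leq10\sqrt{t_0}\,\ell\,g(y)\quad\text{for all but at most $2\alpha\ell^d$ sites }y\in V(x,\ell).
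\end{equation}

Let $x,x'\in G(\om)$, possibly equal, and let $\ell\geq\max(r,|x-x'|)$. Then $V(x,\ell)\subset V(x',2\ell)$. By the choice of $\alpha$, at least $m\ell^d/2$ sites of $V(x,\ell)$ satisfy \eqref{conc} for both $(x,\ell)$ and $(x',2\ell)$. Averaging over these sites gives
\begin{equation}\label{chain}
|c(x,\ell)-c(x',2\ell)|\leq C\ell\,g^*(x).
\end{equation}
The paths in the definition of $G$ and the bound on $\Gamma u$ give $|u(y)-u(x)|\leq Cg^*(x)$ for $y\in V(x,r)$. With \eqref{conc}, this gives $|u(x)-c(x,r)|\leq Cg^*(x)$. Summing \eqref{chain} with $x'=x$ over dyadic scales, we obtain $|u(x)-c(x,\ell)|\leq C\ell g^*(x)$ for $\ell=2^kr$. To conclude, take the least such $\ell\geq|x-x'|$ and use \eqref{chain} once more.
\end{proof}

\subsection{Approximate harmonic coordinates}
Fix $j\in\{1,\dots,d\}$. For $L\in\bbN$, $\om\in\Om_0$ and $x\in\cC$ put
$$
h_L(\om)=\int_0^\infty e^{-s}\,\bE_0\bigl[e^{ie_j\cdot X_{sL^2}/L}\bigr]ds,\qquad u_L(x)=Le^{ix_j/L}h_L(\tau_x\om).
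$$
Apply (LE)$_A$, with $\e=1/L$, to the configurations $\bbI_{\{\cos(\e x_j)>v\}}$ and $\bbI_{\{\sin(\e x_j)>v\}}$. Integrate over $v\in[-1,1]$ and take expectations. This shows that $\bE_0[e^{ie_j\cdot X_{sL^2}/L}]\to e^{-sA_{jj}}$ in $L^1(\bbQ_0)$. Hence
\begin{equation}\label{hL}
h_L\to\bar h:=(1+A_{jj})^{-1}\quad\text{in }L^2(\bbQ_0).
\end{equation}

We have $|u_L|\leq L$. The resolvent equation reads $\cL u_L=L^{-2}(u_L-Le^{ix_j/L})$, so $|\cL u_L|\leq2/L$. Therefore
$$\Gamma u_L=\cL|u_L|^2-2\operatorname{Re}(\overline{u_L}\,\cL u_L)\leq\cL|u_L|^2+4.$$
By Dynkin's formula, localized in finite sets, $\bE_x\int_0^t\Gamma u_L(X_s)\,ds\leq L^2+4t$. Now $\Gamma u_L(x)=\gamma_L(\tau_x\om)$ for a function $\gamma_L$. Since $p_s$ is symmetric and conservative, $\bbQ_0$ is invariant for the process $\tau_{X_s}\om$. Taking expectations, dividing by $t$ and letting $t\to\infty$, we get
\begin{equation}\label{gamma}
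E_0\gamma_L\leq4 .
\end{equation}

Put $\gamma_L^\sharp(\om)=\sup_{t\in\bbN}t^{-1}\int_0^t\bE_0[\gamma_L(\tau_{X_s}\om)]\,ds$. Hopf's maximal inequality for Markov operators \cite[Chapter 1]{Kr} gives $\bbQ_0(\gamma_L^\sharp>s)\leq4/s$. So the functions $g_L=2+\sqrt{\gamma_L}+(\gamma_L^\sharp)^{1/2}$ are bounded in $L^{3/2}(\bbQ_0)$, uniformly in $L$.

Lemma \ref{twopoint} applies to $u_L$ with $g(y)=g_L(\tau_y\om)$. Indeed, the martingale part of $u_L(X_t)$ under $\bE_y$ has variance at most $t\gamma_L^\sharp(\tau_y\om)$. For $t\leq L^2$ the drift part is at most $2t/L\leq2\sqrt t$. For $t>L^2$ the whole increment is at most $2L\leq2\sqrt t$. By Wiener's dominated ergodic theorem \cite[Chapter 6]{Kr}, the maximal operator $g\mapsto g^*(0)$ is bounded on $L^{3/2}$.

Define the bounded function $\chi_L=L\operatorname{Im}h_L/\bar h$. We have
$$L|h_L(\tau_x\om)-h_L(\tau_y\om)|\leq|u_L(x)-u_L(y)|+|x-y|.$$
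So there are functions $k_L\geq0$, with $\sup_LE[k_L^{3/2}]<\infty$, such that
\begin{equation}\label{haj}
|\chi_L(\tau_x\om)-\chi_L(\tau_y\om)|\leq|x-y|\bigl(k_L(\tau_x\om)+k_L(\tau_y\om)\bigr),\qquad x,y\in G(\om).
\end{equation}
Finally, for $0,z\in\cC$ let
\begin{equation}\label{vartheta}
\vartheta_L(\om,z):=\operatorname{Im}\bigl(u_L(z)-u_L(0)\bigr)/\bar h=z_j+\nabla\chi_L(\om,z)+\beta_L(\om,z),
\end{equation}
where $\beta_L=\operatorname{Im}[L(e^{iz_j/L}-1)h_L(\tau_z\om)]/\bar h-z_j$. By \eqref{hL}, $\beta_L(\cdot,z)\bbI_{\{0,z\in\cC\}}\to0$ in $L^2(\bbQ)$ for each $z$. By \eqref{gamma}, $\vartheta_L$ is bounded in $L^2(M)$, where $M$ is now defined by \eqref{M} with $\Om_0$ in place of $\Om_K$.

\subsection{The limit has slope one}
The danger in passing to the limit is that the increments of $\chi_L$ concentrate on rare sets and cancel the linear term. We exclude this by means of \eqref{haj}.

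Let $s$ be so large that $G_L=G\cap\{k_L\leq s\}$ has positive probability for all $L$. Define, for $\bbQ$--a.a.\ $\om\in\Om$,
$$
\tilde\chi_L(\om)=\inf_{y\in G_L(\om)}\bigl\{\chi_L(\tau_y\om)+2s|y|\bigr\}.
$$
Then $|\nabla\tilde\chi_L(\om,z)|\leq2s|z|$. Truncating $\tilde\chi_L$ shows that this gradient has mean zero. By \eqref{haj}, $\tilde\chi_L=\chi_L$ on $G_L$. Put $k'_L=4k_L\bbI_{\{k_L>s\}}$. Then $Ek'_L\leq Cs^{-1/2}$ and, for $x,y\in G(\om)$,
\begin{equation}\label{trunc}
|\nabla(\chi_L-\tilde\chi_L)(\tau_x\om,y-x)|\leq|x-y|\bigl(k'_L(\tau_x\om)+k'_L(\tau_y\om)\bigr).
\end{equation}

The triples $\bigl(\vartheta_L,(\nabla\tilde\chi_L(\cdot,e_i))_{i\leq d},k'_L\bigr)$ are bounded in the reflexive space $L^2(M)\times L^2(\bbQ)^d\times L^{3/2}(\bbQ)$. By Mazur's lemma, some convex combinations of them, with indices tending to infinity, converge in norm. Along a subsequence they converge almost everywhere, and the same combinations of $\beta_L(\cdot,z)$ tend to zero a.s.\ on $\{0,z\in\cC\}$, for all $z$. We obtain three limits:
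\begin{itemize}
\item a form $\vartheta\in L^2(M)$;
\item a function $\tilde\chi(\om,z)$ with $|\tilde\chi(\om,z)|\leq2s|z|$ and mean zero, such that $\tilde\chi(\om,y)-\tilde\chi(\om,x)=\tilde\chi(\tau_x\om,y-x)$;
\item a function $k'\geq0$ with $Ek'\leq Cs^{-1/2}$.
\end{itemize}

Let $\chi^{(n)}$ be the corresponding combinations of the $\chi_L$. By \eqref{vartheta}, the limit
$$
\Phi_j(\om;x,y)=\lim_n\bigl(y_j-x_j+\chi^{(n)}(\tau_y\om)-\chi^{(n)}(\tau_x\om)\bigr)
$$
exists on the bonds of $\cC$, where it equals $\vartheta(\tau_x\om,y-x)$. By (U) it exists for all $x,y\in\cC$. It is additive along paths and covariant under shifts. From \eqref{trunc}, for $x,y\in G(\om)$,
\begin{equation}\label{slope}
\bigl|\Phi_j(\om;x,y)-(y_j-x_j)-\tilde\chi(\tau_x\om,y-x)\bigr|\leq|x-y|\bigl(k'(\tau_x\om)+k'(\tau_y\om)\bigr).
\end{equation}

Almost surely $\tilde\chi(\om,z)=o(|z|)$ as $|z|\to\infty$. Indeed, the functions $\xi\mapsto\e\tilde\chi(\om,\lfloor\xi/\e\rfloor)$ vanish at $0$ and are equi--Lipschitz up to errors $O(\e)$. Their discrete gradients tend weakly to zero by the ergodic theorem. So they tend to zero locally uniformly.

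We carry out this construction for each $j$, with the same $s$. We take $s$ so large that $\bbQ(k'>1/8)<\bbQ(G)/(2d)$ for each $j$. Then there are a constant $C_0$ and an event $G'\subset G$ of positive probability on which, for each $j$, $k'\leq1/8$ and $|\tilde\chi(\om,z)|\leq|z|/4+C_0$ for all $z$. By \eqref{slope}, the vector $\Phi=(\Phi_1,\dots,\Phi_d)$ satisfies
\begin{equation}\label{lower}
|\Phi(\om;x,y)|\geq\tfrac12|x-y|-C_0,\qquad x,y\in G'(\om).
\end{equation}

\subsection{Conclusion}
For $\om\in\Om_0$ put
$$
\psi_j(\om)=\sup_{y\in G'(\om)}\bigl\{y_j-2|\Phi(\om;0,y)|\bigr\}.
$$
By ergodicity $G'(\om)$ a.s.\ contains a point $y'$. By \eqref{lower} and additivity, the supremum is at most $y'_j+2C_0+2|\Phi(\om;0,y')|$. So $\psi_j$ is a.s.\ finite. By covariance, for $z\in\cC$,
$$z_j+\psi_j(\tau_z\om)=\sup_{y\in G'(\om)}\{y_j-2|\Phi(\om;z,y)|\}.$$
Consequently
$$
|z_j+\nabla\psi_j(\om,z)|\leq2|\Phi(\om;0,z)| .
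$$
The right side is in $L^2(M)$, which proves (F).

Theorem \ref{hydro} now gives (HL)$_\cD$. Comparing the mean densities with those given by (LE)$_A$, we find $S_t^\cD\rho_0=S_t^A\rho_0$ whenever $\rho_0$ is $m$ times the indicator of a cube. Hence $\cD=A$, and (P) holds. This completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Proof of Lemma \ref{examples} and of Example \ref{hier}}

\begin{proof}[Proof of Lemma \ref{examples}]
(i) The choice $\psi=0$ gives (F). Where a trial function $\psi$ has finite conditional energy, so does $\nabla\psi$. The truncations $\psi_n=(\psi\wedge n)\vee(-n)$ satisfy $|\nabla\psi_n|\leq|\nabla\psi|$, and dominated convergence applies.

(ii) Let $K(x)$ be the cluster of $x$ formed by the bonds with $\om>c$. Let $\psi(\om)\in\bbZ^d$ be the lexicographically least point of $K(0)$. Then $z+\nabla\psi(\om,z)=0$ if $\om(0,z)>c$. On the other bonds its norm is at most $1+\operatorname{diam}K(0)+\operatorname{diam}K(z)$. This gives (F).

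For a finitely dependent field, a self--avoiding path of length $n$ contains at least $n/C$ bonds with independent conductances. So $\bbQ(\operatorname{diam}K(0)\geq n)\leq(2d)^np_c^{n/C}$, where $p_c=\max_j\bbQ(\om(0,e_j)>c)$. This decays exponentially when $c$ is large.

(iii) All nearest--neighbor conductances are positive, so (U) holds and $m=1$. If $\psi$ has finite energy, then $\nabla\psi(\cdot,e_j)$ is integrable by Schwarz's inequality, and it has mean zero by truncation. Thus
$$a_j^2\leq E[1/\om(0,e_j)]\,E\bigl[\om(0,e_j)(a_j+\nabla\psi(\om,e_j))^2\bigr].$$
It follows that $q(a)\geq c|a|^2$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{hier}]
The partitions are a factor of the $d$--dimensional dyadic odometer, so the field is ergodic. Almost surely any two sites lie in a common cube, which gives (U).

The jump rates are bounded, and the walk leaves a $k$--cube at rate at most $\sum_{l>k}l^{-1}4^{-l}\leq k^{-1}4^{-k}$. Choose $k$ with $\delta/(2\e)<2^k\leq\delta/\e$. Then the probability of moving farther than $\delta/\e$ by time $\e^{-2}T$ is $O(1/k)$, uniformly in the starting point. By the symmetry of $p_t$, $\sup_{t\leq T}\|P^\e_t\varphi_\e-\varphi_\e\|_{1,\e}\to0$ for $\varphi\in C_c(\bbR^d)$. The proof of Theorem \ref{hydro} then gives (HL)$_0$.

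Given a Borel function $\psi$, choose $c$ with $\bbQ(|\psi|>c)\leq1/8$. Let $z$ be uniform in the $k$--cube of the origin. Then $\tau_z\om$ has law $\bbQ$, and for large $k$ we have $|z_1|\geq2^{k-2}$ with probability at least $1/2$. So $|z_1+\nabla\psi(\om,z)|\geq2^{k-3}$ with probability at least $1/4$. Level $k$ therefore contributes at least $2^{-9}/k$ to the energy in \eqref{var} for $a=e_1$. Summing over $k$ gives $q(e_1)=\infty$.
\end{proof}

\end{document}
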